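\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\TMO{T^\circ\!M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Global conditions on a multiplier for projective Finsler metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Crampin, Mestdag and Saunders showed that a projective class of sprays with a positive quasi-definite multiplier comes from a global pseudo-Finsler function when $\dim M\geq3$ and $H^2(M)=0$, but in general from Finsler functions only locally. We give necessary and sufficient conditions for the multiplier to be the Hessian of a global Finsler function, on any manifold of dimension at least two. We also take up their question about the Hopf--Rinow property. The existence of minimizing geodesics from a single point implies global metrizability, and so do certain conditions on the sprays alone. Completeness and geodesic connectedness do not, even when the geodesics are those of a complete continuous Finsler function.
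\end{abstract}

\subsubsection*{MSC}
53C60, 53C22

\subsubsection*{Keywords}
Spray; projective metrizability; multiplier; Hopf--Rinow property; isoperimetric inequality; conjugate point; closed geodesic.

\section{Introduction}

The geodesics of a Finsler function on a manifold $M$, regarded as oriented paths, are those of a whole projective class of sprays. The projective metrizability problem asks which classes arise in this way. Crampin, Mestdag and Saunders \cite{CMS} expressed it as a problem about the fibre Hessian $h$ of the unknown function, called a multiplier. Their global result, Theorem~3 of \cite{CMS}, assumes that $\dim M\geq3$, that $H^2(M)=0$, and that $h$ is positive quasi-definite and satisfies the Helmholtz conditions. It produces a positively-homogeneous function on the slit tangent bundle $\TMO$ with Hessian $h$ and the given geodesics.

This function need not be positive, and in general the addition of a total derivative makes it positive only locally. The results of the companion paper \cite{Hilb} have the same limitation, while in \cite{BM} positivity is one of the hypotheses. At the end of \cite{CMS} the authors ask how completeness and the Hopf--Rinow property can be used, in a projectively-invariant way, to close the gap.

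Our first result, Theorem~\ref{main}, decides exactly when $h$ is the Hessian of a global Finsler function. It holds for $\dim M\geq2$, with no assumption of compactness, completeness or reversibility and none on the topology of $M$. The multiplier determines a canonical Finsler function $F_h$ and a canonical closed 2-form $\Omega_h$, and the condition is an isoperimetric inequality between them. The theorem includes a converse to the Hopf--Rinow theorem:\ a global function of the kind found in \cite{CMS} can be made positive as soon as one point is joined to all others by curves which minimize its integral.

Our second result, Theorem~\ref{geod}, transfers the conditions to the geodesics. It applies when $M$ is compact, and more generally when the class is convex at infinity. Positivity then has to be tested only along geodesics without conjugate points which stay in a compact set, provided that the class satisfies either of two projectively-invariant conditions. One of these is necessary for metrizability. The other is that no contractible closed geodesic has index 0 or 1. When this holds and there are no geodesics to test, every positive quasi-definite multiplier is the Hessian of a global Finsler function.

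Our third result, Theorem~\ref{counter}, shows that some condition involving $h$ or conjugate points has to remain. Every manifold of dimension at least three carries a complete spray with a positive quasi-definite multiplier whose geodesics are those of a complete continuous Finsler function, but of no smooth one.

The closest earlier work comes from Lagrangian dynamics. On a compact manifold, the flow of a convex Lagrangian above Ma\~n\'e's critical energy is a reparametrized Finsler flow \cite{CIPP}; Mestdag \cite{Mes} has related this to the positivity of Randers functions. Section~3 adapts the method of strict subsolutions of Fathi and Siconolfi \cite{FS}, and the use of the Hahn--Banach theorem in Theorem~\ref{main} goes back to Sullivan \cite{Sul}. For functions of Randers type, Herrera and Javaloyes \cite{HJ} have interpreted both the hypothesis of our Lemma~\ref{bump} and the existence of minimizers between all pairs of points in terms of the causality of stationary spacetimes. The minimizing property of geodesics of simple magnetic systems, which have no conjugate points, is treated in \cite[Appendix~A]{DPSU}. Closed orbits on almost all subcritical energy levels of closed manifolds were found by Contreras \cite{Con} and by Asselle and Benedetti \cite{AB}, using Struwe's monotonicity argument \cite{Str}. Assenza \cite{As} added an index estimate, and used it to reach a prescribed energy when the magnetic Ricci curvature is positive. Section~5 uses these ideas. We give the proofs in full, since we need arbitrary multipliers and domains with boundary.

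Section~2 introduces $F_h$ and $\Omega_h$. Sections~3 and 4 lead to Theorem~\ref{main}, and Sections~5 and 6 to Theorem~\ref{geod}. Section~7 contains Theorem~\ref{counter} and some examples which test the hypotheses of Theorem~\ref{geod}.

\section{Multipliers and potentials}

Throughout, $M$ is a connected paracompact smooth manifold without boundary, of dimension $n\geq2$, on which a projective class of sprays is given. For a spray $\Gamma=y^i\partial/\partial x^i-2\Gamma^i\partial/\partial y^i$ of the class we write $\nabla$ for the dynamical covariant derivative, and
\[
\Gamma^i_j=\frac{\partial\Gamma^i}{\partial y^j},\qquad
R^i_j=2\frac{\partial\Gamma^i}{\partial x^j}-\Gamma(\Gamma^i_j)-\Gamma^i_k\Gamma^k_j .
\]
A {\em multiplier\/} is a smooth tensor $h_{ij}(x,y)$, defined for all $y\neq0$, which satisfies the Helmholtz conditions
\[
h_{ij}=h_{ji},\quad h_{ij}y^j=0,\quad
\frac{\partial h_{ij}}{\partial y^k}=\frac{\partial h_{ik}}{\partial y^j},\quad
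\nabla h=0,\quad h_{ik}R^k_j=h_{jk}R^k_i .
\]
These are projectively invariant \cite[Section~5]{CMS}. When $n=2$ we also require the closed 1-forms $h_{ij}dy^j$ to be exact on each fibre. This is necessary for $h$ to be a Hessian, and is automatic for $n\geq3$. We call $h$ {\em positive\/} if it is positive quasi-definite, that is, if $h_{ij}v^iv^j>0$ whenever $v$ is not a multiple of $y$.

Let $h$ be a positive multiplier. A {\em potential\/} for $h$ over an open set $U$ is a smooth positively-homogeneous function on $T^\circ U$, with Hessian $h$, whose Euler--Lagrange equations are satisfied by the sprays of the class. A potential is a Finsler function if and only if it is positive. We say that $h$ is {\em Finslerian\/} if it has a positive potential over all of $M$. The class is therefore Finsler metrizable precisely when it has a Finslerian multiplier.

We regard 1-forms as functions on $TM$, and use two results of \cite{CMS}.
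\begin{itemize}
\item Potentials exist near each point, and two potentials differ by a closed 1-form (Theorem~2 and its corollary).
\item Near each point, a potential can be made positive by adding an exact 1-form (Theorem~1).
\end{itemize}
The first is proved there for $n\geq3$, but the dimension is used only to write $h$ as the Hessian of a positively-homogeneous function. If $h_{ij}=\partial p_i/\partial y^j$ then $p_iy^i$ is such a function, so with our definition the result holds for $n=2$ also.

\begin{prop}\label{canon}
A positive multiplier $h$ canonically determines a Finsler function $F_h$ on $\TMO$ and a closed 2-form $\Omega_h$ on $M$, such that the potentials over any open set are the functions $F_h+\beta$ with $d\beta=\Omega_h$. In particular, a global potential exists if and only if $\Omega_h$ is exact.
\end{prop}

\begin{proof}
For a local potential $F$ put $K_x=\{p\in T_x^*M:p(y)\leq F(x,y)\mbox{ for all }y\}$, and let $\beta(x)$ be the centroid of $K_x$. If $F$ is positive then $K_x$ is the unit ball of the dual Finsler function. So $\beta$ is smooth and $\beta(x)$ is an interior point of $K_x$, which means that $F-\beta>0$. Adding a 1-form to $F$ translates both $K_x$ and $\beta$ by that form. Hence $F_h=F-\beta$ and $\Omega_h=d\beta$ are independent of the choice of potential, and have the stated properties.
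\end{proof}

Curves are absolutely continuous. The {\em action\/} of a curve $c$ for a potential $F$ is $A_F(c)=\int F(\dot c)\,dt$, and its {\em length\/} is $\ell(c)=\int F_h(\dot c)\,dt$. Geodesics are those of the given class, and are parametrized by length. Curves of bounded length in a compact set, parametrized proportionally to length, form a precompact set in the uniform topology. On this set the integral of a continuous, fibrewise convex, positively-homogeneous function is lower semicontinuous.

Since potentials are locally Finsler functions up to exact forms, the local theory of Finsler geodesics \cite{Bao} applies to them. Two nearby points are joined by a unique short geodesic, their {\em chord}. It depends continuously on the points, and smoothly when they are distinct. A {\em shortcut\/} is the replacement of an arc of sufficiently small diameter by its chord; over a compact set the bound on the diameter is uniform. A shortcut strictly lowers the action, unless the arc was a reparametrization of the chord. So a non-constant curve whose action cannot be lowered by a shortcut is a reparametrized geodesic, and has no corners.

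The second variation of a geodesic is defined even without a global potential, since the change in action is the change in length plus the integral of $\Omega_h$ over the surface swept out. A geodesic arc is {\em stable\/} if its second variation with fixed ends is non-negative. By Jacobi's theorem, an inextendible geodesic has no conjugate points if and only if all its arcs are stable.

The {\em index\/} of a closed geodesic, which may be traversed several times, is the index of the second variation on periodic normal fields. The kernel of this form consists of the periodic normal Jacobi fields, and so does not depend on $h$. The positive multipliers form a convex set, so the index does not depend on $h$ either. Thus the index, like the conjugate points, belongs to the projective class.

\section{Positivity}

In this section $F$ is a global potential for a positive multiplier $h$.

\begin{lem}\label{smooth}
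Suppose that there is a continuous function $\epsilon>0$ on $M$ such that
\begin{equation}\label{loops}
A_F(c)\geq\int_c\epsilon F_h\quad\mbox{for every loop $c$.}
\end{equation}
Then $F-df$ is a Finsler function for some smooth function $f$ on $M$.
\end{lem}

\begin{proof}
Let $u(x)$ be the infimum of $\int_c(F-\epsilon F_h)$ over curves from a fixed point to $x$. It is finite by (\ref{loops}), and its increment along any curve $c$ is at most $\int_c(F-\epsilon F_h)$. So $u$ is locally Lipschitz, and $du\leq F-\epsilon F_h$ at almost every point.

Take a locally finite partition of unity $\psi_1,\psi_2,\ldots$, each member having compact support in a chart. By mollifying $u$ in that chart we obtain a function $u_i$, smooth near $\supp\psi_i$, such that over $\supp\psi_i$
\[
du_i\leq F-\tfrac12\epsilon F_h,\qquad |(u_i-u)\,d\psi_i|\leq2^{-i-2}\epsilon F_h .
\]
Put $f=\sum\psi_iu_i$. Since $\sum d\psi_i=0$,
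\[
df=\sum\psi_i\,du_i+\sum(u_i-u)\,d\psi_i\leq F-\tfrac14\epsilon F_h .\qedhere
\]
\end{proof}

A {\em minimizer\/} is a non-constant curve whose action is least among all curves in $M$ with the same ends. Minimizers are geodesics, and their subarcs are minimizers. If there is even one minimizer then no loop has negative action, for otherwise we could make a detour which runs round that loop many times.

Assume for the rest of the section that no loop has negative action. Let $\delta(x,z)$ be the infimum of the actions of curves from $x$ to $z$. It is finite and continuous, and satisfies the triangle inequality. Put
\[
D(x,z)=\delta(x,z)+\delta(z,x)\geq0 .
\]

\begin{lem}\label{bump}
If $D(x,z)>0$ whenever $x\neq z$, then (\ref{loops}) holds for some continuous $\epsilon>0$.
\end{lem}

\begin{proof}
Fix $x$. Adding an exact form changes neither $D$ nor the action of a loop, so we may suppose that $F\geq\frac12F_h$ over a closed coordinate ball $B$ centred at $x$. By continuity and compactness there is a smaller concentric closed ball $V$ such that
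\[
\delta(v,z)+\delta(z,v')>0\quad\mbox{for $v,v'\in V$ and $z\in\partial B$.}
\]
Let $\chi$ be continuous and supported in $V$, with $0\leq\chi\leq\frac12$ and $\chi(x)>0$.

We claim that $A_F(c)\geq\int_c\chi F_h$ for every loop $c$. This is clear if $c$ misses $V$. Otherwise $c$ makes finitely many excursions from $V$ which reach $\partial B$. Each has positive action, and $\chi$ vanishes on it. The rest of $c$ lies in $B$, where $F\geq\chi F_h$. This proves the claim.

Now choose functions $\chi_1,\chi_2,\ldots$ of this kind with no common zero, and put $\epsilon=\sum2^{-k}\chi_k$.
\end{proof}

\begin{lem}\label{static}
Suppose that $D(x,x')=0$ for some $x'\neq x$. Then $x$ is an interior point of a geodesic arc $\sigma$ on which $D(x,\cdot)=0$, and every minimizer which starts or ends at $x$ has the direction of $\sigma$ there.
\end{lem}

\begin{proof}
There are loops based at $x$ and passing through $x'$ whose actions tend to $0$. Take a small closed ball $B$ about $x$ which excludes $x'$. After passing to a subsequence, the first and last points of these loops on $\partial B$ converge, to $z^+$ and $z^-$ say. Let $\sigma^+$ be the chord from $x$ to $z^+$, and $\sigma^-$ the chord from $z^-$ to $x$. Taking shortcuts and passing to the limit gives
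\[
A_F(\sigma^+)+\delta(z^+,z^-)+A_F(\sigma^-)\leq0 .
\]
It follows that $D(x,\cdot)=0$ on both chords, and that
\[
\delta(x,z^-)\leq-A_F(\sigma^-),\qquad \delta(z^+,x)\leq-A_F(\sigma^+).
\]
Since $D\geq0$, both chords are minimizers. If $\gamma$ is any minimizer from $x$ to a point $p$, then
\[
A_F(\sigma^-)+A_F(\gamma)\leq-\delta(x,z^-)+\delta(x,p)\leq\delta(z^-,p).
\]
So $\sigma^-$ followed by $\gamma$ is a minimizer, and has no corner at $x$. In particular $\sigma^-$ followed by $\sigma^+$ is a geodesic arc $\sigma$. In the same way, a minimizer ending at $x$ remains a minimizer when followed by $\sigma^+$.
\end{proof}

\section{The global conditions for a multiplier}

\begin{thm}\label{main}
Let $h$ be a positive multiplier for a projective class of sprays on a connected manifold $M$ of dimension $n\geq2$. The following are equivalent.
\begin{enumerate}
\item $h$ is the Hessian of a Finsler function on $\TMO$ whose geodesic class is the given one.
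\item There is a continuous function $\epsilon>0$ on $M$ such that
\[
-\int_S\Omega_h\leq\sum_i a_i\int_{c_i}(1-\epsilon)F_h
\]
for every smooth real singular 2-chain $S$ with $\partial S=\sum a_ic_i$, where the $c_i$ are loops and $a_i>0$. The sum may be empty.
\item There is a global potential for which minimizers leave each point of $M$ in at least two directions.
\end{enumerate}
Moreover, if $F$ is a global potential for which some point is joined to every other point by a minimizer, then $F-df$ is a Finsler function for some smooth $f$. When $M$ is compact, the existence of such a potential is also necessary for 1.
\end{thm}

\begin{proof}
Suppose that $F=F_h+\beta$ is a positive global potential. Then 2 follows from Stokes's theorem, with $\epsilon(x)$ the minimum of $F/F_h$ over the fibre at $x$. Short geodesics of a Finsler function are minimizers, so 3 holds too.

Assume 2. Applying it to $S$ and $-S$ when $\partial S=0$, we see that $\Omega_h$ has zero periods. So there is a global potential $F$. For $a\in H_1(M;\R)$ put
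\[
\nu(a)=\inf\sum_i a_i\int_{c_i}(F-\epsilon F_h),
\]
the infimum being over positive combinations of smooth loops which represent $a$. Condition 2 says that $\nu(0)=0$. Since $-a$ also has a representative, it follows that $\nu(a)$ is finite. The function $\nu$ is subadditive and positively homogeneous, so by the Hahn--Banach theorem it majorizes a linear functional. By de Rham's theorem this functional is integration of a closed 1-form $\theta$. The potential $F-\theta$ then satisfies (\ref{loops}) for smooth loops, and by approximation for all loops. Lemma~\ref{smooth} gives 1.

Assume 3. No loop has negative action, and $D(x,z)>0$ for $x\neq z$ by Lemma~\ref{static}. Lemmas \ref{bump} and \ref{smooth} give 1.

Finally, suppose that $o$ is joined to every other point by a minimizer for $F$. Again it is enough to show that $D(x,z)>0$ for $x\neq z$. If this fails, some closed set $Z=\{z:D(x,z)=0\}$ has more than one point. By the triangle inequality Lemma~\ref{static} applies at every point of $Z$, and the arc it provides lies in $Z$. If $o\notin Z$, follow a minimizer from $o$ to $x$ until it first meets $Z$. By the lemma it arrives along a geodesic arc contained in $Z$, which is a contradiction. So $o\in Z$. But then all minimizers from $o$ lie on a single geodesic, and a geodesic cannot cover $M$.

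The last assertion is the Hopf--Rinow theorem.
\end{proof}

Thus a projective class is globally Finsler metrizable if and only if it has a positive multiplier satisfying condition 2. The reversible case, Theorem~4 of \cite{CMS}, fits in as follows. For a reversible class one can replace $h$ by its even part. The local potentials can then be chosen even, so $\Omega_h=0$ and condition 2 holds trivially.

Call $o$ a {\em pole\/} if every other point is reached from $o$ by exactly one geodesic arc, and is not conjugate to $o$ along it. This notion is projectively invariant.

\begin{cor}
If the class has a pole then every positive multiplier is Finslerian.
\end{cor}

\begin{proof}
The exponential map of any spray of the class identifies $M$ with a star-shaped open subset of $T_oM$, so there is a global potential $F$. Let $u(x)$ be the action of the geodesic $\gamma$ from $o$ to $x$. By the first variation formula, $du=(\partial F/\partial y^i)(\dot\gamma)\,dx^i$ away from $o$. By convexity and homogeneity, $du\leq F$. Hence every geodesic from $o$ is a minimizer, and Theorem~\ref{main} applies.
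\end{proof}

\section{Stable arcs and closed geodesics}

We say that the class is {\em convex at infinity\/} if there is a proper smooth function $\rho:M\to[0,\infty)$ such that, outside some compact subset of $M$,
\[
\Gamma(\rho)=0\quad\mbox{implies}\quad\Gamma(\Gamma(\rho))>0 .
\]
The condition is projectively invariant, and is vacuous when $M$ is compact. We assume it throughout this section.

Let $C$ be the component of $\{\rho\leq r\}$ containing a fixed point, where $r$ is a sufficiently large regular value. These compact domains exhaust $M$. Along a geodesic, $\rho$ cannot have a local maximum with value $r$ or more. So a geodesic arc with ends in $C$ lies in $C$, and meets $\partial C$ at most at its ends.

An inextendible geodesic is {\em imprisoned\/} if it lies in a compact set. A global potential $F$ satisfies the {\em growth condition\/} if
\[
A_F(\gamma|_{[0,T]})\to+\infty\quad\mbox{as $T\to\infty$}
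\]
for every imprisoned geodesic $\gamma$ without conjugate points. A positive potential clearly does so.

We shall need to perturb the class. By a {\em perturbed system\/} $(s,\Omega)$ we mean the one with local potentials $(1+s)F_h+\beta$, where $d\beta=\Omega$. Here $s\geq0$ is small, and $\Omega$ is a closed 2-form which is $C^\infty$-close to $\Omega_h$ on a fixed neighbourhood of $C$. The inequality for $\rho$ persists near $\partial C$. So shortcuts for a perturbed system keep curves in $C$, and its geodesic arcs in $C$ meet $\partial C$ at most at their ends.

\begin{lem}\label{growth}
\begin{enumerate}
\item If every imprisoned geodesic has conjugate points, then the stable arcs in $C$ of all sufficiently small perturbations have uniformly bounded length.
\item If $F$ satisfies the growth condition, there are constants $\kappa,b>0$ such that for all small $s\geq0$ every stable arc $\gamma$ in $C$ of $(s,\Omega_h)$ satisfies
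\[
A_F(\gamma)+s\ell(\gamma)\geq\kappa\ell(\gamma)-b .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be the set of unit vectors tangent to inextendible geodesics in $C$ without conjugate points. An unstable arc remains unstable when it and the system are changed slightly. Hence $E$ is compact. For the same reason, if stable arcs in $C$ have lengths tending to infinity while the perturbations tend to zero, their velocities at their midpoints accumulate only on $E$. So for each open $W\supset E$ there is a $T$ with the following property:\ for all sufficiently small perturbations, the velocity of a stable arc in $C$ lies in $W$ except within length $T$ of the ends.

For 1, take $W$ to be empty. For 2, note that each vector in $E$ starts a geodesic arc of action greater than $1$. By compactness we can choose $W$ and $T'$ so that, for small $s$, each vector in $W$ starts an arc of $(s,\Omega_h)$ with length at most $T'$ and $A_F+s\ell>1$. A stable arc can be cut into consecutive pieces of this kind, with a remainder of total length at most $2T+T'$. The inequality follows, with $\kappa=1/T'$.
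\end{proof}

\begin{prop}\label{pass}
Let $\Omega$ be a closed 2-form close to $\Omega_h$ whose periods on $C$ form a discrete group. Suppose that $\ell(\partial\Sigma)+\int_\Sigma\Omega<0$ for some smooth singular disc $\Sigma$ in $C$. Then there is a constant $m_0$ such that, for almost every small $s>0$, the system $(s,\Omega)$ has a closed geodesic $\gamma$ of index at most 1 which bounds a disc $\Sigma'$ in $C$ with $(1+s)\ell(\gamma)+\int_{\Sigma'}\Omega\leq m_0$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set of pairs $(c,a)$, where $c:\R/\mathbb Z\to C$ is a contractible loop and $a$ is the integral of $\Omega$ over a disc in $C$ spanning $c$. Give the loops the $W^{1,1}$ topology. Since the periods are discrete, $\Lambda$ is closed in the product of the loop space with $\R$, and is a covering of the space of contractible loops. It is locally path connected. When we deform $c$ we change $a$ by the flux swept out. The function $A_s(c,a)=(1+s)\ell(c)+a$ is continuous on $\Lambda$.

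Let $e_0$ be a constant loop with $a=0$, and let $e_1=(\partial\Sigma,\int_\Sigma\Omega)$. Choose a small $s_0>0$ with $A_{s_0}(e_1)<0$. For $0<s\leq s_0$ let $m(s)$ be the infimum, over paths in $\Lambda$ from $e_0$ to $e_1$, of the maximum of $A_s$. A short loop spans a disc of flux $O(\ell^2)$. So there is an $\ell_0>0$ such that, on any such path, $A_s\geq\frac12\ell$ until $\ell$ first reaches $\ell_0$, as it must. Thus $m(s)>0$.

The function $m$ is non-decreasing, and so is differentiable almost everywhere. Put $m_0=m(s_0)$. Fix a point of differentiability $s$, and write $A=A_s$ and $m=m(s)$. Chords and geodesics now refer to $(s,\Omega)$. We suppose that every closed geodesic on the level $A=m$ has index at least 2, and derive a contradiction. Let $\U$ be the component of $e_0$ in the open set $\{A<m\}$. By the definition of $m$, it does not contain $e_1$.

\smallskip\noindent{\it Step 1. The closure $\overline\U$ is open in $\{A\leq m\}$.}
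Constant loops are local minima of $A$, so a point of $\overline\U$ on the level $m$ has a non-constant loop. It is therefore enough to prove two assertions about each $e=(c,a)$ with $c$ non-constant and $A(e)=m$:
\begin{itemize}
\item[(i)] $e$ is a limit of points where $A<m$;
\item[(ii)] the points near $e$ where $A<m$ all lie in one component of $\{A<m\}$.
\end{itemize}
Observe that a shortcut on a parameter interval $[t_1,t_2]$ can be reached by a path on which $A$ never exceeds its initial value:\ take the shortcuts on $[t_1,t]$ as $t$ increases.

Suppose first that $c$ is not a reparametrized closed geodesic. Then shortcuts on arbitrarily short arcs lower $A$, which proves (i). Fix the parameter interval of one of them. The shortcut on that interval is a continuous map $\Phi$ defined near $e$, and $A(\Phi(e))<m$. If $e'$ is near $e$ and $A(e')<m$, then $e'$ is in the component of $\Phi(e')$, which is that of $\Phi(e)$. This proves (ii).

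Suppose next that $c$ is a reparametrized closed geodesic. It lies in the interior of $C$, and a variation with negative second derivative proves (i). Fix parameter values which divide $c$ into short non-constant arcs. By shortcuts we can replace each nearby loop by its inscribed geodesic polygon. On these polygons $A$ is a smooth function of the vertices, with a critical point at the vertices of $c$. Its Hessian there is negative definite on a 2-plane, because the index is at least 2 and inscribing a polygon in a varied loop does not raise $A$. By the Morse lemma with parameters there are local coordinates $(\xi,\zeta)$, with $\xi\in\R^2$, in which
\[
A=g(\zeta)-|\xi|^2,\qquad g(0)=m .
\]
Fix a small $\tau>0$, and take a point sufficiently near the origin with $A<m$. Move $\xi$ radially out to $|\xi|=\tau$, in any direction if $\xi=0$, and then move $\zeta$ to $0$. Throughout, $A<m$. The circle $|\xi|=\tau$, $\zeta=0$ is connected, so (ii) holds.

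\smallskip\noindent{\it Step 2. Reduction to polygons.}
Choose $K>m'(s)$. For each small $\eta>0$ there is a path from $e_0$ to $e_1$ on which
\[
A+\eta\ell=A_{s+\eta}\leq m+K\eta .
\]
On it, $A\geq m$ implies $\ell\leq K$. So the part of the path where $A\geq m$ is covered by finitely many disjoint subpaths on which $\ell\leq K+1$, with ends in $\{A<m\}$. One of these begins in $\U$ and ends in another component.

Fix $N$, independent of $\eta$, so large that arcs of length $(K+2)/N$ admit shortcuts. Divide each loop $c$ of this subpath into $N$ arcs, over which $t+\ell(c|_{[0,t]})$ has equal increments. Replace $c$ by the inscribed polygon, with its $i$th side parametrized on $[(i-1)/N,i/N]$. This operation is continuous, does not raise $A$, and keeps each point of $\{A<m\}$ in its component. Its values lie in the closed set $Q\subset\Lambda$ of $N$-gons whose consecutive vertices are at $F_h$-distance at most $(K+2)/N$. Thus, for every small $\eta$, a path in $Q\cap\{A\leq m+K\eta\}$ joins the two sets
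\[
Q\cap\overline\U\qquad\mbox{and}\qquad(Q\cap\{A\leq m\})-\overline\U .
\]
By Step 1 these are disjoint closed sets, so they have disjoint open neighbourhoods. The set $Q\cap\{m\leq A\leq m+1\}$ is compact, so for small $\eta$ the two neighbourhoods cover $Q\cap\{A\leq m+K\eta\}$. This contradicts the connectedness of the path.
\end{proof}

\begin{prop}\label{discs}
Suppose that no contractible closed geodesic has index less than 2. Suppose also either that every imprisoned geodesic has conjugate points, or that $h$ has a global potential satisfying the growth condition. Then
\[
\ell(\partial\Sigma)+\int_\Sigma\Omega_h\geq0
\]
for every singular disc $\Sigma$ in $C$.
\end{prop}

\begin{proof}
Suppose that the inequality fails for some disc, which we may take to be smooth. In the first case choose closed forms $\Omega_k\to\Omega_h$ with rational periods on $C$. This is possible, and the periods of each form are discrete, because the homology of $C$ is finitely generated. In the second case take $\Omega_k=\Omega_h$, which is exact. Proposition~\ref{pass} gives contractible closed geodesics $\gamma_k$ in $C$, of index at most 1, for systems $(s_k,\Omega_k)$ with $s_k\to0$. In the second case their actions are bounded above.

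Each $\gamma_k$ is the union of at most two stable arcs. Indeed, take the longest stable arc from a given point within one period. If the remaining arc were unstable, then moving the dividing point forward slightly would give two unstable arcs, and the index would be at least 2.

Lemma~\ref{growth} now bounds the lengths of the $\gamma_k$ from above. They are also bounded away from zero, since a short loop cannot be a geodesic. So a subsequence converges smoothly to a contractible closed geodesic of the given class. Its index is at most 1, because negativity of the second variation on a 2-plane would persist for large $k$. This contradicts the hypothesis.
\end{proof}

\section{Conditions on the geodesics}

By a {\em continuous Finsler function for the class\/} we mean a continuous function $G$ on $TM$, positive off the zero section and positively homogeneous and convex on each fibre, such that every point has a neighbourhood in which the chords are the unique $G$-shortest curves between their ends. The existence of such a function is a property of the paths alone, and it is necessary for metrizability. If $G$ is complete then, by the Arzel\`a--Ascoli theorem, every homotopy class of curves joining two distinct points contains a geodesic. So this is a strong projectively-invariant form of the Hopf--Rinow property.

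\begin{thm}\label{geod}
Suppose that the class is convex at infinity (for example, that $M$ is compact), and let $h$ be a positive multiplier.
\begin{enumerate}
\item $h$ is Finslerian if and only if the class has a continuous Finsler function and $h$ has a global potential satisfying the growth condition.
\item If no contractible closed geodesic has index less than 2, then $h$ is Finslerian if and only if it has a global potential satisfying the growth condition.
\item If no contractible closed geodesic has index less than 2, and every imprisoned geodesic has conjugate points, then $h$ is Finslerian.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity is clear in 1 and 2. For sufficiency, let $F$ satisfy the growth condition. It is enough to show, for each of the domains $C$, that any two points of $C$ are joined by a curve of least action among curves in $C$. For such a curve is a geodesic, so one obtained in a larger domain, with ends in $C$, still lies in $C$. It is therefore a minimizer in $M$, and Theorem~\ref{main} applies.

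\smallskip\noindent 1. Let $G$ be a continuous Finsler function for the class. Fix $x\in C$, and take $z\in C$, $z\neq x$, not conjugate to $x$ along any geodesic. Such points are dense by Sard's theorem. Only finitely many geodesics from $x$ to $z$ have length below a given bound.

Choose a large number $\lambda$ which is not the $G$-length of any geodesic from $x$ to $z$. Among curves in $C$ from $x$ to $z$ of $G$-length at most $\lambda$ there is one, $\gamma_\lambda$, which minimizes $A_F$. Shortcuts do not increase $G$-length, so $\gamma_\lambda$ is a geodesic. Its $G$-length is therefore strictly less than $\lambda$. Hence small variations of $\gamma_\lambda$ also satisfy the constraint, and $\gamma_\lambda$ is stable.

For large $\lambda$, comparison with a curve of bounded length bounds $A_F(\gamma_\lambda)$ from above, independently of $\lambda$ and $z$. By Lemma~\ref{growth} the same is true of $\ell(\gamma_\lambda)$. So one geodesic serves as $\gamma_\lambda$ for arbitrarily large $\lambda$, and it minimizes the action in $C$. Since the bound on its length is independent of $z$, we reach the remaining points of $C$ by taking limits.

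\smallskip\noindent 2. By Proposition~\ref{discs}, $A_F+s\ell\geq s\ell$ on contractible loops in $C$. Let $c$ be a curve in $C$ from $x$ to $z$, and let $s>0$ be small. Closing up with the reverse of $c$, we see that a bound on $A_F+s\ell$ gives a bound on length in the homotopy class of $c$. So $A_F+s\ell$ has a minimum in that class, attained at a stable arc $\gamma$ of $(s,\Omega_h)$. By Lemma~\ref{growth},
\[
\kappa\ell(\gamma)-b\leq A_F(\gamma)+s\ell(\gamma)\leq A_F(c)+s\ell(c).
\]
Apply this to each term $c_k$ of a minimizing sequence for $A_F$, choosing $s_k$ so that $s_k\ell(c_k)\to0$. We obtain a minimizing sequence of bounded length, and a subsequence converges to a curve of least action.

\smallskip\noindent 3. The growth condition is now vacuous, so by 2 we need only show that $\Omega_h$ is exact. Proposition~\ref{discs}, applied to discs with constant boundary and with both orientations, shows that $\Omega_h$ vanishes on spheres in $C$. By the Hurewicz theorem its lift to the universal cover $\tilde C$ is exact. So there is a potential $\tilde F$ over $\tilde C$, and by the same proposition its action on loops is non-negative.

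Fix a small $s>0$. As in 2, any two points of $\tilde C$ are joined by a curve minimizing $A_{\tilde F}+s\ell$, and this projects to a stable arc of $(s,\Omega_h)$. By Lemma~\ref{growth} these arcs have bounded length. So $\tilde C$ has finite diameter, and the covering is finite. Averaging a primitive over the covering group shows that $\Omega_h$ is exact on $C$. Every 2-cycle of $M$ lies in some $C$, so $\Omega_h$ is exact on $M$.
\end{proof}

Two special cases require nothing of the multiplier beyond its being positive.

\begin{cor}\label{alone}
Suppose that the class is convex at infinity.
\begin{enumerate}
\item If no geodesic is imprisoned, the class is globally Finsler metrizable if and only if it has a positive multiplier.
\item If $H^2(M)=0$ and every imprisoned geodesic has conjugate points, the class is globally Finsler metrizable if and only if it has a positive multiplier and a continuous Finsler function.
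\end{enumerate}
In either case, if the class is metrizable then every positive multiplier is Finslerian.
\end{cor}

\section{Examples}

The first example shows that the growth condition cannot be omitted from the first part of Theorem~\ref{geod}. Taking $M$ to be a sphere, it also shows that the hypothesis on conjugate points is needed in Corollary~\ref{alone}.

\begin{thm}\label{counter}
Every connected manifold $M$ of dimension $n\geq3$ carries a complete spray whose projective class
\begin{enumerate}
\item has a positive multiplier with a global potential;
\item has a complete continuous Finsler function, so that any two points are joined by a geodesic;
\item is not the geodesic class of any Finsler function on $\TMO$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a complete Riemannian metric in which a spherical shell inside a coordinate ball is the product $[0,1]\times S^{n-1}$, with $S^{n-1}$ the unit sphere. Let $t$ be the first coordinate on the shell. Let $\chi$ be a smooth function on $M$, with $|\chi|\leq1$ and $|d\chi|\leq\frac12$, which on the shell is non-constant and independent of $t$.

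Take a large integer $k$ and disjoint closed intervals $I_1<\dots<I_k$ in $(0,1)$. We call the sets $I_j\times S^{n-1}$ slabs. Choose smooth non-decreasing functions $w(t)$ and $u(t)$, equal to $0$ near $t=0$ and to $k$ near $t=1$, as follows. The function $w$ equals $j$ on $I_j$. The function $u$ rises from $j-1$ to $j$ in $I_j$, and its derivative is supported in the interiors of these intervals. Then $0\leq w-u\leq1$. Extend both functions to $M$ by constants.

Let $\mathcal A$ be the set of smooth functions $\alpha$ on $M$ such that $|\alpha-1|\leq\frac14$, with $\alpha=1$ on the slabs. For $\alpha\in\mathcal A$ put
\[
F=\alpha|y|+w\,d\chi .
\]
Its extremals of constant Riemannian speed satisfy
\begin{equation}\label{eom}
\alpha\,\ddot x=|\dot x|^2\grad\alpha-d\alpha(\dot x)\,\dot x+|\dot x|J\dot x,
\end{equation}
where $\ddot x$ is the covariant acceleration and $J$ is the skew endomorphism determined by $dw\wedge d\chi$. This is a complete spray. The Hessian $h$ of $F$ is a positive multiplier for it, with global potential $F$, which proves 1.

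For 2, put
\[
G=F-d(u\chi)+|du(y)|=\alpha|y|+(w-u)\,d\chi+\big(|du(y)|-\chi\,du(y)\big).
\]
This function is continuous and fibrewise convex, and $G\geq\frac14|y|$. Each point has a neighbourhood on which $u$ is constant, or else one which lies in a slab. In a slab $F=|y|+j\,d\chi$, so $t$ is an affine function along geodesics. In both cases $u$ is monotone along short chords, which therefore minimize $\int|du|$. They are also, locally, the unique minimizers of $A_F$. So $G$ is a complete continuous Finsler function for the class.

For 3, take $p,q\in S^{n-1}$ with $\chi(p)>\chi(q)$, and a shortest arc joining them. The product of $[0,1]$ with this arc is a rectangle whose boundary, suitably oriented, has action at most
\[
\tfrac54(2+2\pi)-k\big(\chi(p)-\chi(q)\big).
\]
This is negative for large $k$, and is unchanged by adding a closed form to $F$. So $h$ is not Finslerian. It remains to choose $\alpha$ so that every multiplier is a constant multiple of $h$.

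At a point $(x,y)$ the tensors $R$ and $\nabla R$ act as $h$-symmetric endomorphisms of $T_xM/\langle y\rangle$. Call the point irreducible if they have no common invariant subspace other than zero and the whole space. Irreducible pairs of symmetric endomorphisms form an open set. They are also dense, since it suffices that the first have simple eigenvalues and that the second have no zero entry in an eigenbasis of the first.

Fix $(x,y)$ with $|y|=1$ and $x$ outside the slabs, and let $\gamma$ be a short geodesic arc through $x$ tangent to $y$. The set of $\alpha\in\mathcal A$ for which $(x,y)$ is irreducible is open; we show that it is dense. After moving $\alpha$ slightly towards $1$, we may add to it a small function $\phi$, supported near $x$, with $\phi=0$ and $d\phi=0$ along $\gamma$. By (\ref{eom}) the spray coefficients over the points of $\gamma$ are unchanged, and hence so is $\nabla$ along $\gamma$. The formula for $R^i_j$ shows that $R$ changes along $\gamma$ by $-\alpha^{-1}\Hess\phi$. Near $x$, this Hessian can be any small field of symmetric endomorphisms of $\dot\gamma^\perp$. So the pair $(R,\nabla R)$ at $(x,y)$ can be changed by any small symmetric pair, which proves density.

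Now $\mathcal A$ is a closed subset of the Fr\'echet space $C^\infty(M)$. By Baire's theorem we can choose $\alpha$ so that the irreducible points are dense over the complement of the slabs.

Let $\tilde h$ be any multiplier, and put $L=h^{-1}\tilde h$ on $T_xM/\langle y\rangle$. The Helmholtz conditions show that $L$ is $h$-symmetric, that $\nabla L=0$, and that $L$ commutes with $R$. It therefore commutes with $\nabla R$. So $L$ is scalar at irreducible points, and by continuity at all points over the complement of the slabs. A geodesic in a slab with $\dot t\neq0$ leaves the slab. Since $\nabla L=0$, continuity now shows that $\tilde h=fh$ everywhere, for some smooth function $f$.

The third Helmholtz condition gives
\[
\frac{\partial f}{\partial y^k}h_{ij}=\frac{\partial f}{\partial y^j}h_{ik}.
\]
As $h$ has rank $n-1\geq2$, it follows that $f$ is independent of $y$. Finally $\Gamma(f)=0$, so $f$ is constant.
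\end{proof}

We next show that none of the three hypotheses in the last part of Theorem~\ref{geod} can be omitted. In each example $h$ is the Hessian of a Riemannian norm on a surface.

On the round 2-sphere take the circles of a fixed non-zero geodesic curvature. Every geodesic is closed, and has a conjugate point after half a period, so its index is at least 1. The class is not metrizable, because antipodal points are not joined. Thus the bound 2 on the index cannot be lowered to 1.

On a closed oriented hyperbolic surface take the horocycles. None of them is closed, so the hypothesis on the index holds. But $\Omega_h$ is the area form up to sign, and there is no global potential. Thus the hypothesis on conjugate points is needed.

On $\R^2$ take the extremals of $F=|y|+b(x^2)y^1$, where $1<b'<2$ and $b''>0$. If $\theta$ is the angle of the velocity, then $\dot\theta=b'(x^2)$ and $\cos\theta+b(x^2)$ is constant. During each full turn of the velocity, $x^1$ increases by
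\[
\int_0^{2\pi}\frac{\cos\theta}{b'}\,d\theta,
\]
which is positive because $1/b'$ is a strictly increasing function of $\cos\theta$ along the geodesic. So no geodesic is imprisoned. Nevertheless large circles, suitably oriented, have negative action, and $h$ is not Finslerian. Thus convexity at infinity is needed.

\section{Concluding remarks}

Theorem~\ref{main} settles the passage from a positive multiplier to a global Finsler function. It does not address the solvability of the Helmholtz conditions themselves. Its isoperimetric condition is unchanged when $h$ is multiplied by a positive constant. So when the multiplier is unique up to scale, as it is in Theorem~\ref{counter}, the condition belongs to the projective class alone.

The answer to the question in \cite{CMS} depends on what is meant by the Hopf--Rinow property. If the connecting geodesics minimize the action of a potential, the property is sufficient, even at a single point. If it is a property shared by all classes with a complete continuous Finsler function, it is insufficient on every manifold of dimension at least three. For classes which are convex at infinity, Theorem~\ref{geod} shows that what is missing is exactly a global potential satisfying the growth condition. The proof of Theorem~\ref{counter} uses $n\geq3$ to make the multiplier unique, and we have not decided whether there is such an example on a surface.

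\end{document}
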